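\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\title{Normal Reflection Subgroups, Term by Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arreche and Williams factored a two-variable generating function for fixed-space dimensions attached to a complex reflection group and a normal reflection subgroup. We give a short proof of their theorem, including its Galois twists, starting from Chevalley's theorem. The main step is a Molien-type formula whose summands specialize, one group element at a time, to the terms of the generating function.
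\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a complex vector space of dimension $r\geq1$, and let $G\subset\GL(V)$ be a finite group generated by reflections. Write $\fix_X g$ for the dimension of the fixed space of $g$ on a $G$-module $X$. Shephard and Todd~\cite{ST} found from their classification that
\[\sum_{g\in G}q^{\fix_V g}=\prod_{i=1}^r(q+d_i^G-1),\]
where the $d_i^G$ are the degrees of the fundamental invariants of $G$ in $S=S(V^*)$. Solomon~\cite{Sol} explained this identity by expressing the Poincar\'e series of the invariant differential forms both as a sum and as a product, and then passing to a limit.

Orlik and Solomon~\cite{OS} carried the argument over to Galois twists. Realize $G$ by matrices over $\QQ(\zeta_G)$, where $\zeta_G$ is a primitive $|G|$-th root of unity, and fix $\sigma\in\Gal(\QQ(\zeta_G)/\QQ)$. Applying $\sigma$ to the entries gives a $G$-module $V^\sigma$. If $g$ has eigenvalues $\lambda_1(g),\dots,\lambda_r(g)$ on $V$, then it has eigenvalues $\lambda_i(g)^\sigma$ on $V^\sigma$. In their formula $g$ is weighted by $\prod_{\lambda_i(g)\neq1}(1-\lambda_i(g)^\sigma)/(1-\lambda_i(g))$, and the numbers $d_i^G-1$ become the exponents of $V^\sigma$. Here the \emph{exponents} $e_i^G(X)$ of a $G$-module $X$ are the degrees of a homogeneous basis of the free $S^G$-module $(S\otimes X^*)^G$, with degree measured in $S$.

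Now let $N\triangleleft G$ be a normal subgroup generated by reflections. It determines two graded $G$-modules of dimension $r$, whose construction is recalled in Section~\ref{sec:normal}. One is the quotient $E=V/N$. The other is the \emph{Orlik--Solomon space} $U=U_N^\sigma=\bigoplus_aU_a$, which is spanned by a homogeneous $S^N$-basis of $(S\otimes(V^\sigma)^*)^N$. An integer $a$ occurs $\dim U_a$ times among the $e_i^N(V^\sigma)$, and the summand $U_a^*$ supplies $\dim U_a$ of the exponents of $U^*$. We may therefore index the pairs
\begin{equation}\label{eq:pairs}
(a_i,b_i)=\bigl(e_i^N(V^\sigma),\,e_i^G(U^*)\bigr),\qquad 1\le i\le r,
\end{equation}
so that, for each $a$, the $b_i$ with $a_i=a$ are the exponents of the $G$-module $U_a^*$.

\begin{theorem}[Arreche--Williams~\cite{AW1,AW2}]\label{thm:main}
With the indexing above,
\begin{equation}\label{eq:main}
\sum_{g\in G}\Biggl(\prod_{\lambda_i(g)\neq1}\frac{1-\lambda_i(g)^\sigma}{1-\lambda_i(g)}\Biggr)q^{\fix_Vg}\,t^{\fix_Eg}
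=\prod_{i=1}^r\bigl(qt+e_i^N(V^\sigma)\,t+e_i^G(U^*)\bigr).
\end{equation}
For $\sigma=1$ this reads
\begin{equation}\label{eq:untwisted}
\sum_{g\in G}q^{\fix_Vg}\,t^{\fix_Eg}=\prod_{i=1}^r\bigl(qt+e_i^N(V)\,t+e_i^G(E)\bigr).
\end{equation}
\end{theorem}

\begin{example}\label{ex:cyclic}
Let $G$ and $N$ be the groups of twelfth roots and cube roots of unity, acting on $V=\CC$, and let $\sigma$ raise roots of unity to the fifth power. Let $z$ span $V^*$ and let $m$ span $(V^\sigma)^*$. Then $E^*$ is spanned by $z^3$ and $U$ by $z\otimes m$. The first $G$-invariant multiple of $z\otimes m$ is $z^6(z\otimes m)$, so $(a_1,b_1)=(1,6)$. On the left of \eqref{eq:main}, the identity contributes $qt$, the other two elements of $N$ together contribute $t$, and the nine elements outside $N$ together contribute $6$.
\end{example}

Equation~\eqref{eq:untwisted} is \cite[Theorem~1.5]{AW1}, where it is used to explain the case-by-case identities of~\cite{Wil}. The twisted form is stated in \cite[Section~6]{AW1} and proved in \cite[Theorem~1.4]{AW2}, where $U^*$ is denoted $U^N_\sigma$. Both papers compute the Poincar\'e series of $(S\otimes\ext U)^G$ in two ways. Their route to the product goes through the reflection quotient $G/N$ of~\cite{BBR} and, in~\cite{AW2}, through a comparison of harmonic polynomials and amenable modules for $G$, $N$ and $G/N$. The terms of their sum do not have the desired limits, so they group the terms into cosets of $N$ and use the identities for reflection cosets of Bonnaf\'e, Lehrer and Michel~\cite{BLM}.

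We take from Arreche and Williams the Poincar\'e series and, to first order, its specialization. The difference is that we compute both sides inside the single algebra $S\otimes\ext(V^\sigma)^*$. The product then comes from applying the exterior algebra theorem of Orlik and Solomon once to $N$ and once to $G$. The sum becomes the usual Molien sum with one extra factor in each term (Lemma~\ref{lem:sum}), and that factor tends to $t^{\fix_Eg}$. We do not need the reflection structure of $G/N$, the amenability of $U$, or any evaluation of a limit over a coset.

Section~\ref{sec:invariants} sets up the classical invariant theory. It includes a proof of the Orlik--Solomon theorem, so that Theorem~\ref{thm:chevalley} is the only result on reflection groups that we assume. Section~\ref{sec:poincare} proves \eqref{eq:main}, and Section~\ref{sec:untwisted} deduces \eqref{eq:untwisted}.

\section{Invariants of Reflection Subgroups}\label{sec:invariants}

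Put $M=(V^\sigma)^*$ and $\Omega=S\otimes\ext M$. The group $G$ acts on $\Omega$ by algebra automorphisms. We use the standard graded traces
\[\sum_k\tr(g|S_k)\,x^k=\frac1{\det(1-xg|V^*)},\qquad \sum_p\tr(g|\ext^pM)\,u^p=\det(1+ug|M).\]

\subsection{Two Classical Theorems}

Let $W$ be a subgroup of $G$ generated by reflections, and let $S^W_+$ be the span of its homogeneous invariants of positive degree.

\begin{theorem}[{\cite{Che,ST}; see also \cite{LT}}]\label{thm:chevalley}
The ring $S^W$ is a polynomial ring on $r$ homogeneous generators, whose degrees satisfy $d_1^W\cdots d_r^W=|W|$. If $\cC_W$ is a graded $W$-stable complement in $S$ to the ideal $S^W_+S$, then $\cC_W$ affords the regular representation of $W$, and multiplication $S^W\otimes\cC_W\to S$ is bijective.
\end{theorem}

Hence, for every $W$-module $X$, the $S^W$-module $(S\otimes X)^W=S^W\otimes(\cC_W\otimes X)^W$ is free of rank $\dim X$.

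\begin{theorem}[{\cite[Theorem~3.1 and Corollary~3.2]{OS}}]\label{thm:os}
If $\omega_1,\dots,\omega_r$ is a homogeneous $S^W$-basis of $(S\otimes M)^W$, then the $2^r$ products $\omega_I=\omega_{i_1}\cdots\omega_{i_p}$, for $I=\{i_1<\dots<i_p\}$, form an $S^W$-basis of $\Omega^W$.
\end{theorem}

The proof below is a standard degree count; compare \cite{OS} and \cite[Section~2]{BLM}.

\begin{proof}
For a $W$-module $X$, let $k_1,\dots,k_{\dim X}$ be the degrees of a homogeneous basis of $(S\otimes X)^W$, and let $\delta(X)$ be their sum. Subtracting Molien's formula for $(S\otimes X)^W$ from $\dim X$ times Molien's formula for $S^W$ gives
\[\frac{\sum_j(1-x^{k_j})}{\prod_i(1-x^{d_i^W})}=\frac1{|W|}\sum_{w\neq1}\frac{\dim X-\tr(w|X)}{\det(1-xw|V^*)}.\]
Multiply by $(1-x)^{r-1}$ and let $x\to1$. Only the reflections $s\in W$ survive on the right, and so
\[\delta(X)=\sum_s\frac{\dim X-\tr(s|X)}{1-\det(s|V^*)}.\]
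A reflection $s$ has eigenvalues $1,\dots,1,\mu$ on $M$. Its numerator is $1-\mu$ for $X=M$, and $2^r-2^{r-1}(1+\mu)=2^{r-1}(1-\mu)$ for $X=\ext M$. Therefore $\delta(\ext M)=2^{r-1}\delta(M)=\sum_I\deg\omega_I$. The matrix expressing the $\omega_I$ in a homogeneous basis of $\Omega^W$ thus has a determinant that is homogeneous of degree $0$, that is, a constant.

It remains to see that this constant is nonzero. Choose $v\in V$ with trivial stabilizer in $W$, and $f\in S$ equal to $1$ at $v$ and to $0$ on the rest of $Wv$. Every $m\in M$ is the value at $v$ of the invariant $\sum_{w\in W}w(f\otimes m)$. So the $\omega_i(v)$ form a basis of $M$, the $\omega_I(v)$ form a basis of $\ext M$, and the matrix is invertible at $v$.
\end{proof}

\subsection{Normal Reflection Subgroups}\label{sec:normal}

Since $N$ is normal, $G$ stabilizes $S^N_+$. By Maschke's theorem we may choose $\cC_N$ to be $G$-stable, and we may choose a graded $G$-stable complement $E^*=\bigoplus_dE^*_d$ to $(S^N_+)^2$ in $S^N_+$. A homogeneous basis of $E^*$ is a set of fundamental invariants of $N$. Thus $S^N=S(E^*)$, which identifies $V/N$ with the dual $G$-module $E$. As in~\cite{AW1}, set
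\[U=(\cC_N\otimes M)^N,\qquad U_a=U\cap(S_a\otimes M).\]
The group $N$ acts trivially on both $E$ and $U$. By Theorems~\ref{thm:chevalley} and~\ref{thm:os} for $W=N$, multiplication in $\Omega$ gives $G$-equivariant identifications
\begin{equation}\label{eq:N}
(S\otimes M)^N=S^N\otimes U,\qquad \Omega^N=S^N\otimes\ext U,
\end{equation}
the second being an isomorphism of algebras.

\begin{lemma}\label{lem:basis}
The module $(S\otimes M)^G$ has an $S^G$-basis $\omega_1,\dots,\omega_r$ with $\omega_i\in S^N_{b_i}\otimes U_{a_i}$, where the $(a_i,b_i)$ are the pairs \eqref{eq:pairs}.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, $(S\otimes M)^G=\bigoplus_a(S^N\otimes U_a)^G$. Regard $U_a$ as an abstract $G$-module. Since $N$ acts trivially on it, $(S^N\otimes U_a)^G=(S\otimes U_a)^G$. This module has a homogeneous basis whose degrees in the first tensor factor are, by definition, the exponents of $U_a^*$. Take the union of these bases.
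\end{proof}

\begin{remark}
As an element of $S\otimes M$, the invariant $\omega_i$ is homogeneous of degree $a_i+b_i$. This recovers the relation $e_i^N(V^\sigma)+e_i^G(U^*)=e_i^G(V^\sigma)$ of \cite[Theorem~1.3]{AW2}.
\end{remark}

\section{Poincar\'e Series and Their Limits}\label{sec:poincare}

We grade the algebra $\Omega^N=S^N\otimes\ext U$ by triples, giving $S^N_b$ the degree $(b,0,0)$ and $U_a$ the degree $(0,a,1)$. Each component $\Omega^N_{b,a,p}$ is $G$-stable, and
\begin{equation}\label{eq:refines}
(S_k\otimes\ext^pM)^N=\bigoplus_{a+b=k}\Omega^N_{b,a,p}.
\end{equation}
The subalgebra $\Omega^G=(\Omega^N)^G$ inherits this grading. Its Poincar\'e series is
\[\cP(x,y,u)=\sum_{b,a,p\ge0}\dim\bigl(\Omega^N_{b,a,p}\bigr)^G\,x^by^au^p.\]

\subsection{Product Side}

\begin{lemma}\label{lem:product}
$\displaystyle\cP(x,y,u)=\prod_{i=1}^r\frac{1+u\,y^{a_i}x^{b_i}}{1-x^{d_i^G}}$.
\end{lemma}

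\begin{proof}
Apply Theorem~\ref{thm:os} with $W=G$ to the basis of Lemma~\ref{lem:basis}. It says that $\Omega^G$ is the exterior algebra over $S^G$ on the $\omega_i$, which have degrees $(b_i,a_i,1)$. The fundamental invariants of $G$ lie in $S^N$, so they have degrees $(d_i^G,0,0)$.
\end{proof}

\subsection{Sum Side}

For $g\in G$, put $\Delta_g(x)=\prod_d\det(1-x^dg|E^*_d)$. Then $1/\Delta_g(x)$ is the graded trace of $g$ on $S^N=S(E^*)$, and $\Delta_{gn}=\Delta_g$ for all $n\in N$.

\begin{lemma}\label{lem:sum}
$\displaystyle\cP(x,y,u)=\frac1{|G|}\sum_{g\in G}\frac{\det(1+ug|M)}{\det(1-yg|V^*)}\cdot\frac{\Delta_g(y)}{\Delta_g(x)}$.
\end{lemma}

\begin{proof}
Let $T_g(x,y,u)=\sum\tr(g|\Omega^N_{b,a,p})\,x^by^au^p$, so that $\cP$ is the average of $T_g$ over $G$. By \eqref{eq:N}, the product $\Delta_g(x)T_g(x,y,u)$ is the graded trace of $g$ on $\ext U$, which does not involve $x$. It is therefore unchanged when we set $x=y$:
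\[T_g(x,y,u)=\frac{\Delta_g(y)}{\Delta_g(x)}\,T_g(y,y,u).\]
By \eqref{eq:refines}, $T_g(y,y,u)$ is the trace of $g$ on $\Omega^N$ for the ordinary bigrading of $\Omega$. Composing $g$ with the projection $\frac1{|N|}\sum_{n\in N}n$ of $\Omega$ onto $\Omega^N$ gives
\[T_g(y,y,u)=\frac1{|N|}\sum_{n\in N}\frac{\det(1+u\,gn|M)}{\det(1-y\,gn|V^*)}.\]
Since $\Delta_{gn}=\Delta_g$, we conclude that $T_g(x,y,u)$ is the average over $gN$ of the summands in the statement. Now average over $g\in G$.
\end{proof}

\begin{remark}
The formula for $T_g(y,y,u)$ is the coset form of Molien's formula, as used in \cite[Theorem~3.1]{BLM}. The new ingredient is the factor $\Delta_g(y)/\Delta_g(x)$, which restores the third variable while keeping the ordinary Molien term intact.
\end{remark}

\subsection{Proof of the Product Formula}

\begin{proof}[Proof of \eqref{eq:main}]
Both sides are polynomials in $q$ and $t$, so we may take $q$ and $t$ to be positive integers. Lemmas~\ref{lem:product} and~\ref{lem:sum} give an identity of rational functions. In it we substitute
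\[y=x^t,\qquad u=-x^{qt},\]
and let $x\to1$, using $(1-x^k)/(1-x^l)\to k/l$. Since $\prod_id_i^G=|G|$, the product side becomes
\[\prod_{i=1}^r\frac{1-x^{qt+a_it+b_i}}{1-x^{d_i^G}}\longrightarrow\frac1{|G|}\prod_{i=1}^r(qt+a_it+b_i).\]

On the sum side, fix $g\in G$. Its inverse has eigenvalues $\lambda_i=\lambda_i(g)$ on $V^*$ and $\lambda_i^\sigma$ on $M$. Choose a homogeneous basis of $E^*$ consisting of eigenvectors of $g^{-1}$, with degrees $d_i^N$ and eigenvalues $\epsilon_i$. The $\epsilon_i$ are also the eigenvalues of $g$ on $E$. The summand indexed by $g^{-1}$ becomes
\[\prod_{i=1}^r\frac{1-\lambda_i^\sigma x^{qt}}{1-\lambda_ix^t}\;\cdot\;\prod_{i=1}^r\frac{1-\epsilon_ix^{td_i^N}}{1-\epsilon_ix^{d_i^N}}.\]
A factor of the first product tends to $q$ if $\lambda_i=1$, and to $(1-\lambda_i^\sigma)/(1-\lambda_i)$ otherwise. A factor of the second tends to $t$ if $\epsilon_i=1$, and to $1$ otherwise. The limit of the summand is therefore exactly the term of $g$ on the left of \eqref{eq:main}. Summing over $G$ and cancelling $1/|G|$ finishes the proof.
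\end{proof}

\begin{remark}
As a polynomial in $q$, the right side of \eqref{eq:main} has roots $-a_i-b_i/t$. The identity thus determines the multiset of pairs \eqref{eq:pairs}, so our indexing agrees with that of~\cite{AW1,AW2}.
\end{remark}

\section{The Trivial Twist}\label{sec:untwisted}

When $\sigma=1$, all the weights in \eqref{eq:main} equal $1$. To obtain \eqref{eq:untwisted} we only have to identify $U^*$ with $E$. This identification is well known (see \cite[Section~2]{BLM} and \cite[Section~6]{AW1}), and we include the argument.

\begin{lemma}\label{lem:untwisted}
If $\sigma=1$, then $E^*_k\simeq U_{k-1}$ as $G$-modules for every $k$.
\end{lemma}

\begin{proof}
Send $f\in E^*$ to its differential $df\in(S\otimes V^*)^N=U\oplus S^N_+U$, and project to $U$. This map is $G$-equivariant and lowers degrees by one. Suppose that $f\in E^*_k$ lies in its kernel, so that $df\in S^N_+U$. The multiplication map $S\otimes V^*\to S$ is $S$-linear, sends $U$ into $S^N_+$, and sends $df$ to $kf$ by Euler's identity. Hence $kf\in(S^N_+)^2\cap E^*=0$, and $f=0$. The map is injective, and both spaces have dimension $r$.
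\end{proof}

It follows that $e_i^G(U^*)=e_i^G(E)$, where the exponents coming from the dual of $E^*_k$ are paired with $e_i^N(V)=k-1$. This gives \eqref{eq:untwisted} and completes the proof of Theorem~\ref{thm:main}.

\end{document}
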